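\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\wv}{\widehat{\mathbf v}}
\newcommand{\ww}{\widehat{\mathbf w}}
\newcommand{\wU}{\widehat U}
\newcommand{\J}{\mathbf J}
\newcommand{\D}{\mathbf D}
\newcommand{\B}{\mathbf B}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Divg}{\operatorname{div}_\Gamma}
\newcommand{\Gradg}{\nabla_\Gamma}
\newcommand{\delt}{\partial_t}
\newcommand{\deln}{\partial_{\mathbf n}}
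\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\HL}{\mathcal H^1_{L,\beta}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of strong well-posedness for a bulk-surface NSCH system]
{A short proof of global strong well-posedness for a bulk-surface
Navier--Stokes--Cahn--Hilliard model in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 76T06; Secondary: 35Q35, 76D03, 76D05}
\keywords{Two-phase flows, bulk-surface interaction, non-degenerate mobility,
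singular potential, strong solutions, time discretization.}

\begin{abstract}
Stange proved that a bulk-surface Navier--Stokes--Cahn--Hilliard system with
unmatched densities, non-degenerate mobilities and singular potentials has global
strong solutions in two dimensions. We give a short proof of this theorem that uses
only classical facts about Sobolev spaces and the stationary Laplace and Stokes
equations. The solution is the limit of a decoupled time discretization, each step of
which is one convex minimization followed by one linear coercive problem. The proof
also shows that the relation between the densities previously imposed for $L=0$ is
not needed for existence. We obtain uniqueness in every case covered by Stange's
existence theorem, including $L=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded domain with boundary $\Ga$ and outer unit normal
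$\n$, and put $Q=\Om\times(0,\infty)$, $\Sigma=\Ga\times(0,\infty)$. Knopf and Stange
\cite{KS} proposed the following model for a viscous binary mixture in $\Om$ that
interacts with a second mixture on $\Ga$:
\begin{subequations}\label{Sys}
\begin{alignat}{2}
&\delt(\rho(\phi)\bv)+\Div(\bv\otimes(\rho(\phi)\bv+\J))=\Div\mathbf T,
  \qquad \Div\bv=0 &&\qquad\text{in }Q,\label{Sys:v}\\
&\delt(\sigma(\psi)\bw)+\Divg(\bw\otimes(\sigma(\psi)\bw+\mathbf K))
  =\Divg\mathbf T_\Ga+\mathbf S,\qquad\Divg\bw=0 &&\qquad\text{on }\Sigma,\label{Sys:w}\\
&\bw=\bv|_\Ga,\qquad\bv\cdot\n=0 &&\qquad\text{on }\Sigma,\\
&\delt\phi+\Div(\phi\bv)=\Div(m_\Om(\phi)\nabla\mu),\qquad
  \mu=-\Delta\phi+F'(\phi) &&\qquad\text{in }Q,\label{Sys:phi}\\
&\delt\psi+\Divg(\psi\bw)=\Divg(m_\Ga(\psi)\Gradg\theta)-\beta m_\Om(\phi)\deln\mu
  &&\qquad\text{on }\Sigma,\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\deln\phi &&\qquad\text{on }\Sigma,\\
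&K\deln\phi=\alpha\psi-\phi,\qquad Lm_\Om(\phi)\deln\mu=\beta\theta-\mu
  &&\qquad\text{on }\Sigma,\label{Sys:bc}\\
&(\bv,\bw,\phi,\psi)|_{t=0}=(\bv_0,\bw_0,\phi_0,\psi_0).
\end{alignat}
\end{subequations}
The unknowns are the velocities $\bv,\bw$, the pressures $p,q$, the phase-fields
$\phi,\psi$ and the chemical potentials $\mu,\theta$. For $L=\infty$, the second
condition in \eqref{Sys:bc} means $\deln\mu=0$. The densities are affine,
\[
\rho(s)=\tfrac{\tilde\rho_1+\tilde\rho_2}{2}+\rho's,\qquad
\sigma(s)=\tfrac{\tilde\sigma_1+\tilde\sigma_2}{2}+\sigma's,\qquad
\rho'=\tfrac{\tilde\rho_2-\tilde\rho_1}{2},\qquad
\sigma'=\tfrac{\tilde\sigma_2-\tilde\sigma_1}{2},
\]
and the fluxes, the stresses and the surface force are
\begin{gather*}
\J=-\rho'm_\Om(\phi)\nabla\mu,\qquad \mathbf K=-\sigma'm_\Ga(\psi)\Gradg\theta,\qquad
\J_\Ga=-\beta\sigma'm_\Om(\phi)\nabla\mu,\\
\mathbf T=2\nu_\Om(\phi)\D\bv-p\mathbf I-\nabla\phi\otimes\nabla\phi,\qquad
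\mathbf T_\Ga=2\nu_\Ga(\psi)\D_\Ga\bw-q\mathbf I-\Gradg\psi\otimes\Gradg\psi,\\
\mathbf S=-2\nu_\Om(\phi)[\D\bv\,\n]_\tau+\tfrac12((\J+\J_\Ga)\cdot\n)\bw
 +\alpha\deln\phi\,\Gradg\psi-\gamma(\phi,\psi)\bw .
\end{gather*}
Here $[\,\cdot\,]_\tau$ is the tangential part, and $\D\bv$, $\D_\Ga\bw$ are the
symmetric parts of $\nabla\bv$ and of the covariant gradient $\Gradg\bw$. On matrices,
$\Divg$ acts row by row and is followed by the tangential projection. The potentials
$F,G$ are singular, the main example being the logarithmic one. The free energy is
\[
E(\phi,\psi)=\int_\Om\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)
+\int_\Ga\Big(\frac12|\Gradg\psi|^2+G(\psi)+\frac1{2K}(\alpha\psi-\phi)^2\Big).
\]

\medskip\noindent\textbf{Related literature.}
The bulk equations are those of Abels, Garcke and Gr\"un \cite{AGG}. With no-slip and
Neumann conditions, their global strong solvability in two dimensions was shown in
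\cite{AGGi} for constant mobility and in \cite{GOW} for variable mobility. Weak
solutions of \eqref{Sys} were constructed in \cite{KS} and, by a coupled implicit time
discretization modelled on \cite{ADG}, in \cite{St3}.

The theorem that we reprove is due to Stange \cite{St}, and we know of no other proof.
His argument combines Schauder's theorem with a semi-Galerkin scheme built from the
eigenfunctions of a bulk-surface Stokes operator. To set it up, he develops existence,
uniqueness and regularity theories for the convective Cahn--Hilliard subsystem, on top
of \cite{GKS,St2}, and a regularity theory for a bulk-surface Stokes system.

\medskip\noindent\textbf{Goals and novelties of the paper.}
Our aim is to reach the same conclusion without any of these theories. Three
observations make this possible.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item On a curve, a tangential divergence-free field is a locally constant multiple of
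the unit tangent. Hence the surface viscosity and the surface convection drop out of
\eqref{Sys:w}, and the Dirichlet problem is the only Stokes problem that we need.
\item Since $|\phi|,|\psi|\le1$, a time discretization with explicit convection of the
phase-fields and lagged coefficients is energy stable. It decouples, so it is solved
without a fixed-point argument. Its iterates solve elliptic equations exactly, so the
higher-order estimates can be made directly on them. The time step is the only
parameter sent to a limit.
\item The singular potentials are handled once, in a stationary lemma. There, strict
separation from $\pm1$ follows by comparing an $L^p$ bound with a Lipschitz bound on
one small ball.
\end{enumerate}

Several ingredients are borrowed. Convex splitting goes back to \cite{ES}, and decoupled
energy stable schemes are familiar in numerical analysis \cite{GGM,SY}. The
higher-order estimates are discrete versions of those in \cite{St}. In particular, the
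treatment of the convective term comes from \cite{AGGi}, and that of the variable
mobility from \cite{CGGG,St2}. The test functions in Appendix~\ref{App:A} are standard,
see \cite{Ab,GKS}. Separation under our growth conditions is known from
\cite{GGG,GP,LW}, where it is derived from bounds on $F''(\phi)$ or by De Giorgi
iteration. The argument in (iii) is of the kind used in \cite{HK} to bound a Jacobian
from below. Our uniqueness proof follows \cite[Section~5]{St}, with a modified
functional that also covers $L=0$.

\medskip\noindent\textbf{Structure of this paper.}
Section~\ref{Sec:Setting} fixes the setting and states three stationary lemmas, which
are proved in Appendices~\ref{App:A} and~\ref{App:B}. The theorems are stated in
Section~\ref{Sec:Main} and proved in Sections~\ref{Sec:Ex} and~\ref{Sec:Un}.

\section{Mathematical setting}\label{Sec:Setting}

\subsection{Assumptions}
The following hypotheses are in force throughout.
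\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Om\subset\R^2$ is a bounded domain of class $C^3$.
\item $K\in(0,\infty)$, $L\in[0,\infty]$, $\alpha\in[-1,1]$, $\beta\in\R$, and
$\varrho_*\coloneqq\min\{\tilde\rho_1,\tilde\rho_2,\tilde\sigma_1,\tilde\sigma_2\}>0$.
\item The functions $m_\Om,m_\Ga,\nu_\Om,\nu_\Ga\in C^2([-1,1])$ and
$\gamma\in C^{0,1}([-1,1]^2)$ are positive. We fix $m_*>0$ with $m_\Om,m_\Ga\ge m_*$.
\item $F(s)=F_0(s)-\frac{c_F}2s^2$ with $c_F\in\R$ and
$F_0\in C([-1,1])\cap C^3(-1,1)$, where $F_0(0)=F_0'(0)=0$, $\inf F_0''>0$ and
$F_0'(s)\to\pm\infty$ as $s\to\pm1$. The same holds for $G(s)=G_0(s)-\frac{c_G}2s^2$.
\item\label{A5} $|F_0'(\alpha s)|\le C(1+|G_0'(s)|)$ for $|s|<1$.
\item\label{A6} Either (a) $F_0''\le C\exp(C|F_0'|^{\gamma_\sharp})$ for some
$\gamma_\sharp\in[1,2)$, or (b)
$1/|F_0'(\pm(1-2\delta))|=O(|\ln\delta|^{-\kappa})$ as $\delta\searrow0$ for some
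$\kappa>\frac12$.
\end{enumerate}
Put $c_0=1+|c_F|+|c_G|$, $f_\Om(s)=F'(s)+(c_0-1)s$ and $f_\Ga(s)=G'(s)+(c_0-1)s$. Both
functions are increasing $C^2$ bijections from $(-1,1)$ to $\R$ that vanish at $0$. We
use \ref{A5} and \ref{A6} only in the form
\begin{equation}\label{growth}
|f_\Om(\alpha s)|\le C(1+|f_\Ga(s)|),\qquad
\lim_{\delta\searrow0}\frac{|f_\Om(\pm(1-\delta))|}{|\ln\delta|^{1/2}}=\infty .
\end{equation}
The limit is clear in case (b). In case (a), let $s\in(0,1)$ and apply the mean value
theorem between $s$ and the point at which $F_0'$ equals $F_0'(s)+1$. This gives
$1\le(1-s)C\exp(C(F_0'(s)+1)^{\gamma_\sharp})$, which suffices because
$\gamma_\sharp<2$. The argument near $-1$ is the same.

\subsection{Bulk-surface product spaces}
Let $\cL^p=L^p(\Om)\times L^p(\Ga)$, $\cW^{k,p}=W^{k,p}(\Om)\times W^{k,p}(\Ga)$ and
$\cH^k=\cW^{k,2}$, for scalar and vector fields alike. We write $(\cdot,\cdot)$ and
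$\norm{\cdot}$ for the inner product and norm of $\cL^2$, and $\norm{\cdot}_k$ for the
norm of $\cH^k$. Capital letters denote pairs:
\[
\Phi=(\phi,\psi),\quad M=(\mu,\theta),\quad Z=(\zeta,\xi),\quad
U=(\bv,\bw),\quad \wU=(\wv,\ww).
\]
Operations on pairs act on each entry. Thus $\nabla\Phi=(\nabla\phi,\Gradg\psi)$,
$m(\Phi)=(m_\Om(\phi),m_\Ga(\psi))$, $f(\Phi)=(f_\Om(\phi),f_\Ga(\psi))$ and
$\varrho(\Phi)=(\rho(\phi),\sigma(\psi))$. We set
$\cB=\{\Phi\in\cH^1:|\Phi|\le1\}$.

For $L>0$ let $\HL=\cH^1$, and for $L=0$ let
$\HL=\{Z\in\cH^1:\zeta|_\Ga=\beta\xi\}$. The norm of $(\HL)'$ is $\norm{\cdot}_*$. With
$\chi(L)=1/L$ for $0<L<\infty$ and $\chi(0)=\chi(\infty)=0$, we define for $\Phi\in\cB$
\begin{align*}
\fa_\Phi(M,Z)&=(m(\Phi)\nabla M,\nabla Z)+\chi(L)\int_\Ga(\beta\theta-\mu)(\beta\xi-\zeta),\\
\fb(\Phi,Z)&=(\nabla\Phi,\nabla Z)+(\Phi,Z)+\frac1K\int_\Ga(\alpha\psi-\phi)(\alpha\xi-\zeta).
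\end{align*}
The form $\fb$ is an equivalent inner product on $\cH^1$. Uniformly in $\Phi$,
$\fa_\Phi(M,M)$ is comparable to
$|M|_L^2\coloneqq\norm{\nabla M}^2+\chi(L)\norm{\beta\theta-\mu}_{L^2(\Ga)}^2$. The space
$\cN=\{Z\in\HL:|Z|_L=0\}$ consists of locally constant pairs and is finite-dimensional.
If $\Pi$ is the $\cL^2$-orthogonal projection onto $\cN$, Rellich's theorem gives
\begin{equation}\label{Poincare}
\norm{M-\Pi M}_1\le C|M|_L\qquad\text{for }M\in\HL .
\end{equation}

Spaces of time-dependent functions refer to $[0,\infty)$ unless an interval is shown.
The subscript $\uloc$ means that the norms over $(t,t+1)$ are bounded in $t$, and $BC$
stands for bounded and continuous.

\subsection{Important tools}\label{Sec:Tools}
Besides the Sobolev embeddings and trace theorems, we use these classical results.
\begin{enumerate}[label=\textbf{(T\arabic*)},leftmargin=*]
\item\label{T1} The inequalities of Ladyzhenskaya, Trudinger \cite{Tr} and Korn, and the
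multiplicative trace inequality:
\begin{gather*}
\norm Z_{\cL^4}^2\le C\norm Z\norm Z_1,\qquad
\norm u_{L^p(\Om)}\le C\sqrt p\,\norm u_{H^1(\Om)}\quad(2\le p<\infty),\\
\norm\bv_{H^1(\Om)}\le C(\norm{\D\bv}_{L^2(\Om)}+\norm\bv_{L^2(\Ga)}),\qquad
\norm u_{L^2(\Ga)}^2\le C\norm u_{L^2(\Om)}\norm u_{H^1(\Om)}.
\end{gather*}
\item\label{T2} Let $(k,p)\in\{(2,2),(2,4),(3,2)\}$. Let $u\in H^1(\Om)$ solve the Poisson
equation with right-hand side in $W^{k-2,p}(\Om)$, and with $u|_\Ga$ given in
$W^{k-1/p,p}(\Ga)$, or with $\deln u$ or $K\deln u+u$ given in $W^{k-1-1/p,p}(\Ga)$. Then
$\norm u_{W^{k,p}(\Om)}$ is bounded by a constant times the sum of $\norm u_{H^1(\Om)}$
and the norms of the data \cite[Sections 2.4, 2.5]{Gr}.
\item\label{T3} An element of $H^{-1}(\Om)^2$ that annihilates the solenoidal fields in
$H^1_0(\Om)^2$ equals $\nabla\pi$, with
$\norm\pi_{L^2}\le C\norm{\nabla\pi}_{H^{-1}}$. If $1<p\le2$ and
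$(\bv,\pi)\in H^1\times L^2$ solves $-\Delta\bv+\nabla\pi=\mathbf g$, $\Div\bv=0$, then
$\norm\bv_{W^{2,p}(\Om)}\le C(\norm{\mathbf g}_{L^p(\Om)}+\norm\bv_{W^{2-1/p,p}(\Ga)})$
\cite[Sections III.5, IV.6]{Ga}.
\item\label{T4} The spaces $H^s(\Om)$ and $H^s(\Ga)$, $-1\le s\le3$, form Hilbert
interpolation scales (see \cite{Ry} for $\Om$). Within these scales,
$L^2(0,T;H^{1+j})\cap H^1(0,T;H^{1-j})\subset C([0,T];H^1)$ for $j=1,2$
\cite[Chapter 1, Theorem 3.1]{LM}.
\end{enumerate}

For a function $\xi$ on $\Ga$, let $\tilde\xi$ be its extension along the normals,
multiplied by a fixed cut-off. This extension is bounded from $H^k(\Ga)$ to $H^k(\Om)$
for $k=0,1$. For all $L$ we have
\begin{equation}\label{interp}
\norm Z^2\le C\norm Z_*\norm Z_1\qquad\text{for }Z\in\cH^1 .
\end{equation}
Indeed, $\norm\zeta_{H^{-1}(\Om)}\le\norm Z_*$, so \ref{T4} gives the bound for $\zeta$.
The bound for $\xi$ then follows from
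$\int_\Ga\xi^2=(Z,(\beta\tilde\xi,\xi))-\beta\int_\Om\zeta\tilde\xi$, because
$(\beta\tilde\xi,\xi)\in\HL$.

For a time step $h=1/N$, $N\in\mathbb N$, and a sequence $(x_n)$, we write
\[
d_hx_n=\frac{x_n-x_{n-1}}h,\qquad [x_n]_h=\sup_{j\ge0}\;h\sum_{n=j}^{j+N-1}x_n .
\]
We need a discrete form of the uniform Gronwall lemma.

\begin{lemma}\label{Lem:Gronwall}
Let $Y_n,D_n,k_n\ge0$ satisfy $Y_0+[Y_n]_h+[k_n^2]_h\le A$ and
\[
d_hY_{n+1}+D_{n+1}\le k_n^2Y_n+k_nY_{n+1}\qquad\text{for }n\ge0 .
\]
If $4Ah\le1$, then $\sup_nY_n+[D_{n+1}]_h\le C(A)$.
\end{lemma}

\begin{proof}
Since $hk_n\le\sqrt{Ah}\le\frac12$, we have
$Y_{n+1}\le Y_ne^{h(k_n^2+2k_n)}\le Y_ne^{h(2k_n^2+1)}$. For every $n$ there is an index
$j$ with $0\le n-j<N$ and $Y_j\le A$. Hence $Y_n\le Ae^{2A+1}$. Summing the assumed
inequality over $N$ consecutive indices bounds $[D_{n+1}]_h$.
\end{proof}

\subsection{Tangential and divergence-free vector fields}
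The velocities belong to
\[
\cV=\{U\in\cH^1:\ \Div\bv=0,\ \bv|_\Ga=\bw,\ \bw\cdot\n=0,\ \Divg\bw=0\}.
\]
Let $\boldsymbol\tau$ be a unit tangent field on $\Ga$, and $\partial_\tau$ the
derivative in arc length. If $\bw=c\boldsymbol\tau$, then $\Divg\bw=\partial_\tau c$ and
$\Gradg\bw=(\partial_\tau c)\,\boldsymbol\tau\otimes\boldsymbol\tau$. So for $U\in\cV$,
\begin{equation}\label{rigid}
\bw=c_i\boldsymbol\tau\ \text{ with a constant $c_i$ on each component $\Ga_i$ of $\Ga$},
\qquad \Gradg\bw=0 .
\end{equation}
In particular $\norm\bw_{C^2(\Ga)}\le C\norm U$. Every choice of the constants $c_i$
occurs, as one sees from rotated gradients of the cut-off distance to $\Ga_i$. By
Korn's inequality, the form
\[
\fs_\Phi(U,\wU)=\int_\Om2\nu_\Om(\phi)\D\bv:\D\wv+\int_\Ga\gamma(\phi,\psi)\,\bw\cdot\ww
\]
is bounded and coercive on $\cV$, uniformly in $\Phi\in\cB$. Moreover,
$(U\cdot\nabla\Phi,Z)=-(\Phi U,\nabla Z)$ for $U\in\cV$ and $\Phi,Z\in\cH^1$.

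\subsection{Elliptic problems with bulk-surface interaction}
The functional $E_0(\Phi)=E(\Phi)+\frac{c_0}2\norm\Phi^2$ is nonnegative, and
$E_0(\Phi)-\frac12\fb(\Phi,\Phi)$ is convex on $\cB$. Hence, for $\Lambda\in\cL^2$, the
maximum
\[
E_0^*(\Lambda)=\max_{\Phi\in\cB}\big((\Lambda,\Phi)-E_0(\Phi)\big)
\]
is attained at exactly one point $\cR\Lambda$, which depends Lipschitz continuously on
$\Lambda$. Thus $E_0^*$ is convex and of class $C^1$ on $\cL^2$, with gradient $\cR$. The
formal Euler--Lagrange equation is
\begin{equation}\label{EL}
\fb(\Phi,Z)+(f(\Phi),Z)=(\Lambda,Z)\qquad\text{for all }Z\in\cH^1 .
\end{equation}
By convexity, any solution $\Phi\in\cB$ of \eqref{EL} equals $\cR\Lambda$. For
$\Lambda=M+c_0\Phi$, \eqref{EL} is the weak form of the equations for $\mu$ and $\theta$
in \eqref{Sys}, together with $K\deln\phi=\alpha\psi-\phi$.

\begin{lemma}\label{Lem:Sing}
Let $\Lambda\in\cH^1$ and $y\ge1+\norm\Lambda_1$. Then $\Phi=\cR\Lambda$ solves
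\eqref{EL}, and
\begin{gather}
\norm\Phi_{\cW^{2,4}}+\norm{f(\Phi)}_{\cL^4}\le Cy,\qquad
\norm\Phi_2^2\le Cy(1+\norm\Phi_1^2),\label{Sing:1}\\
|\Phi|\le1-\delta(y),\qquad\norm\Phi_3\le C(y),\label{Sing:2}
\end{gather}
where $\delta(y)>0$ and $C(y)$ depend on $\Lambda$ only through $y$.
\end{lemma}

\begin{lemma}\label{Lem:Mob}
Let $\Phi\in\cB\cap\cW^{2,4}$ and $H=(H_\Om,H_\Ga)\in\cL^2$. Suppose that $M\in\HL$
satisfies $\fa_\Phi(M,Z)=(H,Z)$ for all $Z\in\HL$. Then $M\in\cH^2$, and with
$j=m_\Om(\phi)\deln\mu$,
\begin{gather}
-\Div(m_\Om(\phi)\nabla\mu)=H_\Om,\qquad
-\Divg(m_\Ga(\psi)\Gradg\theta)+\beta j=H_\Ga,\qquad Lj=\beta\theta-\mu,\label{Mob:1}\\
\norm M_2\le C\big(\norm H+(1+\norm\Phi_{\cW^{1,4}}^2)\norm M_1\big).\label{Mob:2}
\end{gather}
If $H\in\cH^1$, then $\norm M_3\le C(\norm\Phi_{\cW^{2,4}})(\norm H_1+\norm M_1)$.
\end{lemma}

\begin{lemma}\label{Lem:Stokes}
Let $\Phi\in\cB\cap\cW^{2,4}$, $1<p\le2$ and $\mathbf g\in L^p(\Om)^2$. Suppose that
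$U\in\cV$ satisfies $\fs_\Phi(U,\wU)=\int_\Om\mathbf g\cdot\wv$ for all $\wU\in\cV$ with
$\ww=0$. Then
$\norm U_{\cW^{2,p}}\le C(\norm\Phi_{\cW^{2,4}})(\norm{\mathbf g}_{L^p(\Om)}+\norm U_1)$.
\end{lemma}

\section{Main results}\label{Sec:Main}

A \emph{global strong solution} is a tuple $(U,p,q,\Phi,M)$ with $|\Phi|<1$ a.e.\ that
satisfies \eqref{Sys} almost everywhere and has the regularity
\begin{subequations}\label{Reg}
\begin{align}
&U\in BC(\cV)\cap L^2_\uloc(\cH^2)\cap H^1_\uloc(\cL^2),\label{Reg:U}\\
&\Phi\in L^\infty(\cH^3),\qquad
 \delt\Phi\in L^\infty((\HL)')\cap L^2_\uloc(\cH^1),\label{Reg:Phi}\\
&M\in BC(\HL)\cap L^2_\uloc(\cH^3)\cap H^1_\uloc((\cH^1)'),\label{Reg:M}\\
&(p,q)\in L^2_\uloc(\cH^1),\label{Reg:p}\\
&(F'(\phi),G'(\psi)),\ (F''(\phi),G''(\psi))\in L^\infty(\cL^r)
 \quad\text{for all }2\le r<\infty.\label{Reg:F}
\end{align}
\end{subequations}
We normalize $p$ and $q$ to have mean zero on $\Om$ and on each $\Ga_i$, respectively.

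\begin{theorem}\label{Thm:Ex}
Assume \ref{A1}--\ref{A6}. Let $U_0=(\bv_0,\bw_0)\in\cV$ and
$\Phi_0=(\phi_0,\psi_0)\in\cB$. Suppose that there is $M_0\in\HL$ such that, for all
$Z\in\cH^1$,
\begin{equation}\tag{C}\label{C}
(M_0,Z)=(\nabla\Phi_0,\nabla Z)+\int_\Om F'(\phi_0)\zeta
+\int_\Ga\Big(G'(\psi_0)\xi+\frac1K(\alpha\psi_0-\phi_0)(\alpha\xi-\zeta)\Big).
\end{equation}
Then \eqref{Sys} has a global strong solution. It satisfies $|\Phi|\le1-\delta$ for all
$t\ge0$ and some $\delta>0$.
\end{theorem}

\begin{theorem}\label{Thm:Un}
Assume \ref{A1}--\ref{A6}. If $L=0$, assume also that $\beta\sigma'=\rho'$. For any two
global strong solutions and any $T>0$, there is a constant $C$, depending on $T$ and on
their norms in \eqref{Reg}, such that
\[
\sup_{[0,T]}\big(\norm{U_1-U_2}+\norm{\Phi_1-\Phi_2}_1\big)
\le C\big(\norm{U_1(0)-U_2(0)}+\norm{\Phi_1(0)-\Phi_2(0)}_1\big).
\]
In particular, the solution in Theorem~\ref{Thm:Ex} is unique.
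\end{theorem}

\begin{remark}
These statements contain both main theorems of \cite[Section~3]{St}. The condition
$\bv_0|_\Ga=\bw_0$ is implicit there, since it is forced by \eqref{Reg:U}. The existence
theorem of \cite{St} assumes in addition that $\alpha\beta|\Om|+|\Ga|\ne0$, that certain
means of $\Phi_0$ lie in $(-1,1)$, and that $\beta\sigma'=\rho'$ if $L=0$. Uniqueness is
proved there for $L>0$. We make no claim about uniqueness when $L=0$ and
$\beta\sigma'\ne\rho'$.
\end{remark}

\section{Existence of a global-in-time strong solution}\label{Sec:Ex}

We first eliminate the pressures. Given $\Phi\in\cB$, $M\in\cH^2$ and $U\in\cV$, put
\[
\B=\rho(\phi)\bv+\J,\qquad
r=(\J-\J_\Ga)\cdot\n=(\beta\sigma'-\rho')\,m_\Om(\phi)\deln\mu .
\]
These define a bounded bilinear form on $\cV$,
\[
\ft_{\Phi,M,U}(\widetilde U,\wU)
=\int_\Om(\B\cdot\nabla)\widetilde\bv\cdot\wv-\frac12\int_\Ga r\,\widetilde\bw\cdot\ww,
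\qquad \widetilde U=(\widetilde\bv,\widetilde\bw).
\]

\begin{lemma}\label{Lem:Form}
Let $(U,\Phi,M)$ satisfy \eqref{Reg:U}--\eqref{Reg:M}, the initial conditions, and
$|\Phi|\le1$. It is part of a global strong solution if and only if, for a.e.\ $t$, all
$Z\in\HL$ and all $\wU\in\cV$,
\begin{subequations}\label{W}
\begin{gather}
(\delt\Phi+U\cdot\nabla\Phi,Z)+\fa_\Phi(M,Z)=0,\label{W:1}\\
\Phi=\cR(M+c_0\Phi),\label{W:2}\\
(\varrho(\Phi)\delt U,\wU)+\ft_{\Phi,M,U}(U,\wU)+\fs_\Phi(U,\wU)=-(\Phi\nabla M,\wU).
\label{W:3}
\end{gather}
\end{subequations}
In this case $|\Phi|\le1-\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{Lem:Sing} and~\ref{Lem:Mob}, \eqref{W:1}--\eqref{W:2} are equivalent to
\eqref{Sys:phi}--\eqref{Sys:bc}. Since $M\in L^\infty(\cH^1)$, they imply
$|\Phi|\le1-\delta$, and hence \eqref{Reg:F}. They also give
\[
\delt\rho(\phi)+\Div\B=0,\qquad
\delt\sigma(\psi)+\Divg(\sigma(\psi)\bw+\mathbf K)=\J_\Ga\cdot\n .
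\]
Put $\tilde p=p+\frac12|\nabla\phi|^2+F(\phi)-\mu\phi$ and
$\tilde q=q+\frac12|\Gradg\psi|^2+G(\psi)-\theta\psi$. Note that
$(\tilde p-p,\tilde q-q)\in L^\infty(\cH^1)$. By the last display, the equations for
$\mu$ and $\theta$, and $\Gradg\bw=0$, the momentum equations take the form
\begin{align*}
\rho(\phi)\delt\bv+(\B\cdot\nabla)\bv-\Div(2\nu_\Om(\phi)\D\bv)+\phi\nabla\mu
 &=-\nabla\tilde p,\\
\sigma(\psi)\delt\bw-\tfrac12r\bw+2\nu_\Om(\phi)[\D\bv\,\n]_\tau+\gamma(\phi,\psi)\bw
 +\psi\Gradg\theta&=-\Gradg\tilde q .
\end{align*}
The left-hand sides form a pair in $L^2_\uloc(\cL^2)$, and \eqref{W:3} says that this pair
is orthogonal to $\cV$. So the momentum equations imply \eqref{W:3}.

Conversely, assume \eqref{W:3}. Test fields with $\ww=0$ show, by \ref{T3}, that the
first entry is a gradient. The second entry is then orthogonal to $\boldsymbol\tau$ on
each $\Ga_i$, so it is a tangential gradient. Poincar\'e's inequality gives
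\eqref{Reg:p}.
\end{proof}

The next identity will serve both in discrete and in continuous time.

\begin{lemma}\label{Lem:Transport}
Let $\Phi\in\cB\cap\cW^{2,4}$, $U\in\cV$, $M\in\HL$ and
$\dot\Phi=(\dot\phi,\dot\psi)\in\cL^2$ satisfy
$(\dot\Phi+U\cdot\nabla\Phi,Z)+\fa_\Phi(M,Z)=0$ for all $Z\in\HL$. Then
\[
2\,\ft_{\Phi,M,U}(\wU,\wU)=\int_\Om\rho'\dot\phi\,|\wv|^2+\int_\Ga\sigma'\dot\psi\,|\ww|^2
\qquad\text{for all }\wU\in\cV .
\]
\end{lemma}

\begin{proof}
Integration by parts turns the left-hand side into
$-\int_\Om(\Div\B)|\wv|^2+\int_\Ga(\J_\Ga\cdot\n)|\ww|^2$. By \eqref{Mob:1},
$-\Div\B=\rho'\dot\phi$, and $\J_\Ga\cdot\n-\sigma'\dot\psi$ is the surface divergence of
a tangential field. The latter integrates to zero against the locally constant function
$|\ww|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ex}]
Let $h=1/N$ be small. In this proof, the constants $C$ do not depend on $h$ or $n$.

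\medskip\noindent\textbf{Step 1: The discrete problem.}
Set $(U^n,\Phi^n,M^n)=(U_0,\Phi_0,M_0)$ for $n=-1,0$, and abbreviate
$\fa_n=\fa_{\Phi^n}$, $\fs_n=\fs_{\Phi^n}$, $\varrho^n=\varrho(\Phi^n)$ and
$\ft_n=\ft_{\Phi^n,M^{n+1},U^n}$. For $n\ge0$ we look for $M^{n+1}\in\HL$,
$\Phi^{n+1}\in\cB$ and $U^{n+1}\in\cV$ such that, for all $Z\in\HL$ and $\wU\in\cV$,
\begin{subequations}\label{S}
\begin{gather}
(d_h\Phi^{n+1}+U^n\cdot\nabla\Phi^n,Z)+\fa_n(M^{n+1},Z)=0,\label{S:1}\\
\Phi^{n+1}=\cR(M^{n+1}+c_0\Phi^n),\label{S:2}\\
(\varrho^nd_hU^{n+1},\wU)+\ft_n(U^{n+1},\wU)+\fs_n(U^{n+1},\wU)
 =-(\Phi^n\nabla M^{n+1},\wU).\label{S:3}
\end{gather}
\end{subequations}
Condition \eqref{C} implies that \eqref{S:2} holds for $n=-1$ as well. By
Lemma~\ref{Lem:Sing}, $\Phi_0$ is therefore in $\cH^3$ and is separated from $\pm1$. So
there is $\eps_0>0$ such that $\Phi_0+Z\in\cB$ whenever $Z\in\cN$ and
$\norm Z\le\eps_0$. Taking the supremum over these competitors in the definition of
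$E_0^*$, we get
\begin{equation}\label{coercive}
E_0^*(M+c_0\Psi)\ge(M,\Phi_0)+\eps_0\norm{\Pi M}-C
\qquad\text{for }M\in\cL^2,\ \Psi\in\cB .
\end{equation}

Suppose that $U^n\in\cV$ and $\Phi^n\in\cB\cap\cH^3$ are given, with
$\Phi^n-\Phi_0\perp\cN$. Then $\Psi^n=\Phi^n-hU^n\cdot\nabla\Phi^n$ also satisfies
$\Psi^n-\Phi_0\perp\cN$. Consider the convex $C^1$ functional
\[
I(M)=E_0^*(M+c_0\Phi^n)-(\Psi^n,M)+\frac h2\fa_n(M,M),\qquad M\in\HL .
\]
By \eqref{coercive},
$I(M)\ge\eps_0\norm{\Pi M}-(\Psi^n-\Phi_0,M-\Pi M)+\frac h2\fa_n(M,M)-C$, so $I$ is
coercive by \eqref{Poincare}. Let $M^{n+1}$ be a minimizer, and define $\Phi^{n+1}$ by
\eqref{S:2}. The equation $I'(M^{n+1})=0$ is exactly \eqref{S:1}. Taking $Z\in\cN$ in it
shows $\Phi^{n+1}-\Phi_0\perp\cN$. Lemmas~\ref{Lem:Sing} and~\ref{Lem:Mob} give
$\Phi^{n+1},M^{n+1}\in\cH^3$, and Lemma~\ref{Lem:Transport} gives
\begin{equation}\label{tn}
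2\,\ft_n(\wU,\wU)=(d_h\varrho^{n+1},|\wU|^2).
\end{equation}
Thus \eqref{S:3} is a linear problem for $U^{n+1}$ whose quadratic form is
$\frac1{2h}(\varrho^n+\varrho^{n+1},|\wU|^2)+\fs_n(\wU,\wU)$. The Lax--Milgram theorem
solves it.

\medskip\noindent\textbf{Step 2: The energy estimate.}
Put
\[
A_n=\fa_{n-1}(M^n,M^n),\qquad D_n=\fb(d_h\Phi^n,d_h\Phi^n),\qquad y_n=1+\norm{M^n}_1 .
\]
By \eqref{EL} and convexity,
$(M^{n+1},\Phi^{n+1}-\Phi^n)\ge E(\Phi^{n+1})-E(\Phi^n)+\frac{h^2}2D_{n+1}$. We test
\eqref{S:1} with $hM^{n+1}$ and \eqref{S:3} with $hU^{n+1}$, add, and use \eqref{tn}. For
$\mathcal E_n=E(\Phi^n)+\frac12(\varrho^n,|U^n|^2)$ this yields
\begin{multline*}
\mathcal E_{n+1}-\mathcal E_n+\frac{h^2}2D_{n+1}+hA_{n+1}+h\fs_n(U^{n+1},U^{n+1})
+\frac{\varrho_*}2\norm{U^{n+1}-U^n}^2\\
\le-h(\Phi^n\nabla M^{n+1},U^{n+1}-U^n)
\le\frac{\varrho_*}2\norm{U^{n+1}-U^n}^2+\frac{h^2}{2\varrho_*m_*}A_{n+1},
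\end{multline*}
where we used $|\Phi^n|\le1$. For $h\le\varrho_*m_*$ the right-hand side is absorbed, and
\begin{equation}\label{energy}
\sup_n\big(\norm{U^n}+\norm{\Phi^n}_1\big)
+h\sum_{n\ge0}\big(A_n+\norm{U^n}_1^2+hD_n\big)\le C .
\end{equation}

By \eqref{S:2} and $E_0\ge0$, we have $E_0^*(M^n+c_0\Phi^{n-1})\le(M^n,\Phi^n)+C$. Hence
\eqref{coercive} gives $\eps_0\norm{\Pi M^n}\le(M^n-\Pi M^n,\Phi^n-\Phi_0)+C$, and
\eqref{Poincare} shows that $y_n^2$ is comparable to $1+A_n$. Consequently,
\[
k_n\coloneqq y_{n-1}+y_n+\norm{U^{n-1}}_1+\norm{U^n}_1
\qquad\text{satisfies}\qquad[k_n^2]_h\le C .
\]
From \eqref{Sing:1}, \eqref{energy} and Ladyzhenskaya's inequality we obtain
\begin{equation}\label{Phi}
\norm{\Phi^n}_{\cW^{2,4}}+\norm{f(\Phi^n)}_{\cL^4}+\norm{\Phi^n}_{\cW^{1,4}}^4\le Cy_n,
\qquad \norm{U^n}_{\cL^4}^2\le C\norm{U^n}_1 .
\end{equation}
Equation \eqref{S:1} and inequality \eqref{interp} give
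\begin{equation}\label{dPhi}
\norm{d_h\Phi^n}_*\le Cy_n,\qquad\norm{d_h\Phi^n}^2\le Cy_nD_n^{1/2}.
\end{equation}
Finally, for $n\ge1$, \eqref{Mob:2} and \eqref{Phi} give
\begin{equation}\label{M2}
\norm{M^n}_2\le C\big(\norm{d_h\Phi^n}+\norm{U^{n-1}}_1^{1/2}y_{n-1}^{1/4}
+y_{n-1}^{1/2}y_n\big)\le C\big(\norm{d_h\Phi^n}+k_n^{3/2}\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Higher-order estimates for the phase-fields.}
Write $f^n=f(\Phi^n)$ and $H^n=U^n\cdot\nabla\Phi^n$, so that $\norm{H^n}_1\le Ck_ny_n$
by \eqref{Phi}. Subtracting \eqref{EL} at two consecutive times, we find
\[
(d_hM^{n+1},Z)=\fb(d_h\Phi^{n+1},Z)+(d_hf^{n+1},Z)-c_0(d_h\Phi^n,Z)
\qquad\text{for }Z\in\cH^1 .
\]
We choose $Z=d_h\Phi^{n+1}+H^n$ here and $Z=d_hM^{n+1}$ in \eqref{S:1}. Since
$(d_hf^{n+1},d_h\Phi^{n+1})\ge0$,
\[
\fa_n(M^{n+1},d_hM^{n+1})+D_{n+1}
\le-\fb(d_h\Phi^{n+1},H^n)-(d_hf^{n+1},H^n)+c_0(d_h\Phi^n,d_h\Phi^{n+1}+H^n).
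\]
For every $j$ we have $(f^j,U^n\cdot\nabla\Phi^j)=0$, because $f^j\nabla\Phi^j$ is a
gradient. Therefore
\[
-(d_hf^{n+1},H^n)=(f^{n+1},U^n\cdot\nabla d_h\Phi^{n+1})
\le Cy_{n+1}k_n^{1/2}D_{n+1}^{1/2},
\]
and Young's inequality gives
\begin{equation}\label{CH1}
2\fa_n(M^{n+1},d_hM^{n+1})+D_{n+1}
\le C\big(k_n^2y_n^2+k_ny_{n+1}^2+\norm{d_h\Phi^n}^2\big).
\end{equation}
As $\fa_n$ is symmetric and nonnegative, and $m$ is Lipschitz,
\begin{equation}\label{CH2}
2\fa_n(M^{n+1},d_hM^{n+1})\ge\frac{A_{n+1}-\fa_n(M^n,M^n)}h
\ge d_hA_{n+1}-C\big(|d_h\Phi^n|,|\nabla M^n|^2\big).
\end{equation}
The two terms containing $d_h\Phi^n$ vanish for $n=0$. For $n\ge1$, Ladyzhenskaya's
inequality, \eqref{dPhi}, \eqref{M2} and $y_n\le k_n$ show that, for every $\eps>0$,
\begin{align*}
\norm{d_h\Phi^n}^2+\big(|d_h\Phi^n|,|\nabla M^n|^2\big)
&\le Cy_n\norm{d_h\Phi^n}\big(\norm{d_h\Phi^n}+k_n^{3/2}\big)\\
&\le C\big(k_ny_nD_n^{1/2}+(k_ny_n)^{3/2}D_n^{1/4}\big)
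\le\eps D_n+C_\eps k_n^2y_n^2 .
\end{align*}
For small $\eps$, \eqref{CH1} and \eqref{CH2} thus give
$d_hA_{n+1}+D_{n+1}\le\frac12D_n+C(k_n^2y_n^2+k_ny_{n+1}^2)$. In terms of
$Y_n=1+A_n+\frac h2D_n$, this implies
\[
d_hY_{n+1}+\tfrac12D_{n+1}\le C(k_n^2Y_n+k_nY_{n+1}).
\]
Here $Y_0+[Y_n]_h\le C$ by \eqref{energy}. Lemma~\ref{Lem:Gronwall}, applied with a fixed
multiple of $k_n$, yields $\sup_ny_n+[D_n]_h\le C$. With \eqref{Sing:2}, \eqref{dPhi} and
the last part of Lemma~\ref{Lem:Mob}, we conclude that
\begin{equation}\label{CH:final}
\begin{gathered}
|\Phi^n|\le1-\delta,\qquad\norm{\Phi^n}_3+\norm{M^n}_1+\norm{d_h\Phi^n}_*\le C,\\
\big[\norm{d_h\Phi^{n+1}}_1^2+\norm{M^{n+1}}_3^2\big]_h\le C,
\end{gathered}
\end{equation}
where $\delta>0$ does not depend on $h$ or $n$.

\medskip\noindent\textbf{Step 4: Higher-order estimates for the velocities.}
Put
\[
z_n=1+\norm{U^n}_1,\qquad \ell_n=z_{n+1}+D_{n+1}^{1/2},\qquad
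P_n=\big(\ell_n^2z_n^2+\ell_nz_{n+1}^2\big)^{1/2},
\]
so that $[\ell_n^2]_h\le C$. Let $\B$ and $r$ be the coefficients of $\ft_n$. By
\eqref{dPhi}, the first bound in \eqref{M2}, and \eqref{CH:final}, we have
$\norm{d_h\Phi^{n+1}}^2\le C\ell_n$ and $\norm{M^{n+1}}_2^2\le C(\ell_n+z_n)$.
Ladyzhenskaya's inequality then gives $\norm\B_{L^4(\Om)}^4\le C(z_n^2+\ell_n)$. Since
$z_{n+1}\le\ell_n$, it follows that
\begin{equation}\label{P}
\big(\norm\B_{L^4(\Om)}^2+\norm{d_h\Phi^{n+1}}+1\big)z_{n+1}
+\norm r_{L^2(\Ga)}+\norm{d_h\Phi^{n+1}}_1\le CP_n .
\end{equation}

We apply Lemma~\ref{Lem:Stokes} to \eqref{S:3}, with
$\mathbf g=-\rho(\phi^n)d_h\bv^{n+1}-(\B\cdot\nabla)\bv^{n+1}-\phi^n\nabla\mu^{n+1}$.
The case $p=\frac43$ shows that $\nabla\bv^{n+1}\in L^4(\Om)$. Hence the case $p=2$
applies, and $U^{n+1}\in\cH^2$. By Ladyzhenskaya's inequality and \eqref{P},
\begin{equation}\label{conv}
\norm{(\B\cdot\nabla)\bv^{n+1}}_{L^2(\Om)}^2\le CP_n\norm{U^{n+1}}_2 .
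\end{equation}
The estimate in Lemma~\ref{Lem:Stokes} and Young's inequality therefore give
\begin{equation}\label{U2}
\norm{U^{n+1}}_2\le C\big(\norm{d_hU^{n+1}}+P_n\big).
\end{equation}

Next we test \eqref{S:3} with $2d_hU^{n+1}$. We have $|\bw^{n+1}|\le C$ by \eqref{rigid}
and \eqref{energy}. Using \eqref{P} and \eqref{conv}, we get
\[
\tfrac32\varrho_*\norm{d_hU^{n+1}}^2+2\fs_n(U^{n+1},d_hU^{n+1})
\le CP_n\big(\norm{U^{n+1}}_2+P_n\big).
\]
Let $S_n=1+\fs_n(U^n,U^n)$, which is comparable to $z_n^2$. Then
\begin{align*}
d_hS_{n+1}-2\fs_n(U^{n+1},d_hU^{n+1})
&\le\tfrac1h(\fs_{n+1}-\fs_n)(U^{n+1},U^{n+1})\\
&\le C\big(\norm{d_h\Phi^{n+1}}\,z_{n+1}\norm{U^{n+1}}_2+\norm{d_h\Phi^{n+1}}_1\big)
\le CP_n\big(\norm{U^{n+1}}_2+P_n\big).
\end{align*}
Adding the last two estimates and inserting \eqref{U2}, we arrive at
\[
d_hS_{n+1}+\varrho_*\norm{d_hU^{n+1}}^2\le CP_n^2\le C(\ell_n^2S_n+\ell_nS_{n+1}).
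\]
Since $S_0+[S_n]_h\le C$, Lemma~\ref{Lem:Gronwall} and \eqref{U2} yield
\begin{equation}\label{NS:final}
\norm{U^n}_1\le C,\qquad\big[\norm{d_hU^{n+1}}^2+\norm{U^{n+1}}_2^2\big]_h\le C .
\end{equation}

\medskip\noindent\textbf{Step 5: Passage to the limit.}
For $X\in\{U,\Phi,M\}$, let $X_h$ be the piecewise affine function with $X_h(nh)=X^n$.
Let $X_h^-=X^n$ and $X_h^+=X^{n+1}$ on $(nh,(n+1)h]$. By \eqref{CH:final} and
\eqref{NS:final},
\[
\norm{\Phi_h^\pm-\Phi_h}_1+\norm{U_h^\pm-U_h}\le C\sqrt h .
\]
Moreover, by the Arzel\`a--Ascoli theorem, a subsequence of $(\Phi_h,U_h)$ converges in
$C([0,T];\cH^1\times\cL^2)$ for every $T$. Interpolation with the uniform bounds and
weak compactness give, along a further subsequence,
\begin{alignat*}{2}
\Phi_h^\pm&\to\Phi&&\quad\text{in }L^\infty(0,T;\cH^2),\\
U_h^\pm&\to U&&\quad\text{in }L^\infty(0,T;\cL^4),\qquad
 U_h^+\to U\quad\text{in }L^2(0,T;\cH^1),\\
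(\delt\Phi_h,\delt U_h,M_h^+)&\rightharpoonup(\delt\Phi,\delt U,M)
 &&\quad\text{weakly in }L^2(0,T;\cH^1\times\cL^2\times\cH^3).
\end{alignat*}
The limit attains the initial data and inherits the bounds \eqref{CH:final} and
\eqref{NS:final}. All coefficients converge uniformly, and so does $f(\Phi_h^+)$, because
$|\Phi_h^+|\le1-\delta$. In \eqref{S:1}, \eqref{S:3} and the form \eqref{EL} of
\eqref{S:2}, each term contains at most one factor that converges only weakly. For
example, in $\ft_n$ the field $\B$ converges weakly in $L^2(0,T;L^4(\Om))$, while
$\nabla\bv_h^+$ converges strongly in $L^2(0,T;L^2(\Om))$. Hence the limit solves
\eqref{W}.

Since $\delt\Phi\in L^2_\uloc(\cH^1)$ and $|\Phi|\le1-\delta$, the identity
$(M,Z)=\fb(\Phi,Z)+(f(\Phi)-c_0\Phi,Z)$ shows that $M\in H^1_\uloc((\cH^1)')$. By
\ref{T4}, $U$ and $M$ are then continuous with values in $\cH^1$. Thus
\eqref{Reg:U}--\eqref{Reg:M} hold, and Lemma~\ref{Lem:Form} completes the proof.
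\end{proof}

\section{Uniqueness}\label{Sec:Un}

\begin{proof}[Proof of Theorem~\ref{Thm:Un}]
By Lemma~\ref{Lem:Form}, both solutions satisfy \eqref{W} and are separated from $\pm1$.
Let $(U,\Phi,M)$ be the first solution minus the second. An index $i$ on a form or a
coefficient refers to the $i$-th solution. Put
\begin{gather*}
X^2=\norm U^2+\norm\Phi_1^2,\qquad D^2=\norm U_1^2+|M|_L^2,\\
g=1+\norm{U_2}_2+\norm{\delt U_2}+\norm{M_2}_3+\norm{\delt\Phi_1}+\norm{\delt\Phi_2}
\in L^2(0,T).
\end{gather*}

Subtracting the two equations \eqref{W:1} gives
\[
(\delt\Phi,Z)+\fa_1(M,Z)
=\big(\Phi_1U+\Phi U_2-(m(\Phi_1)-m(\Phi_2))\nabla M_2,\nabla Z\big).
\]
The first argument on the right has $\cL^2$ norm at most $CgX$. Hence
\begin{equation}\label{U:1}
\norm{\delt\Phi}_*\le C(D+gX),\qquad(\delt\Phi,M)+\fa_1(M,M)\le CgXD .
\end{equation}
By \eqref{EL}, we have $(M,Z)=\fb(\Phi,Z)+(\omega\Phi,Z)$ for all $Z\in\cH^1$, where
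$\omega=\int_0^1f'(\Phi_2+s\Phi)\,\mathrm ds-c_0$. Separation and $f\in C^2$ give
$-c_0\le\omega\le C$ and $\norm{\delt\omega}\le Cg$. Taking $Z=\delt\Phi$, we find
\[
2(\delt\Phi,M)=\ddt\big(\fb(\Phi,\Phi)+(\omega\Phi,\Phi)\big)-(\Phi\,\delt\omega,\Phi),
\qquad|(\Phi\,\delt\omega,\Phi)|\le CgX^2 .
\]
By \eqref{interp}, we can fix $\lambda>0$ so large that
$\mathcal Q=\fb(\Phi,\Phi)+(\omega\Phi,\Phi)+\lambda\norm\Phi_*^2$ is comparable to
$\norm\Phi_1^2$. Then \eqref{U:1} yields
\begin{equation}\label{U:2}
\frac12\ddt\mathcal Q+\fa_1(M,M)\le CgX(D+X).
\end{equation}

Now subtract the two equations \eqref{W:3} and test with $U$. By
Lemma~\ref{Lem:Transport},
\begin{multline}\label{U:3}
\frac12\ddt(\varrho_1,|U|^2)+\fs_1(U,U)
=-((\varrho_1-\varrho_2)\delt U_2,U)-(\fs_1-\fs_2)(U_2,U)\\
-(\Phi_1\nabla M+\Phi\nabla M_2,U)-(\ft_1-\ft_2)(U_2,U).
\end{multline}
By H\"older's inequality and $\cH^1\subset\cL^4$, the first three terms on the right are
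at most $CgX(D+X)$. For the last term, note that
$\norm{\B_1-\B_2}_{L^2(\Om)}\le C(D+gX)$. Moreover,
$r_i=(\beta\sigma'-\rho')\chi(L)(\beta\theta_i-\mu_i)$. This follows from \eqref{Sys:bc}
if $L>0$, and both sides vanish if $L=0$. So $\norm{r_1-r_2}_{L^2(\Ga)}\le CD$, and
\begin{align*}
|(\ft_1-\ft_2)(U_2,U)|
&\le C(D+gX)\norm{\nabla\bv_2}_{L^4(\Om)}\norm\bv_{L^4(\Om)}+CDX\\
&\le C(D+gX)(gXD)^{1/2}+CDX .
\end{align*}
We add \eqref{U:2} and \eqref{U:3}. Since $D^2\le C(\fa_1(M,M)+\fs_1(U,U))$, Young's
inequality gives
\[
\ddt\big(\mathcal Q+(\varrho_1,|U|^2)\big)\le Cg^2X^2 .
\]
The quantity under the derivative is comparable to $X^2$, so Gronwall's lemma proves the
estimate. Finally, $U$ and $\Phi$ determine the chemical potentials and the normalized
pressures.
\end{proof}

\appendix
\section{The two elliptic problems}\label{App:A}

\begin{proof}[Proof of Lemma~\ref{Lem:Sing}]
Write $\Lambda=(\lambda,\vartheta)$ and $\cR\Lambda=(\phi,\psi)$. Each of $\phi$ and
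$\psi$ is the unique minimizer of $E_0-(\Lambda,\cdot)$ when the other is held fixed.

\smallskip\noindent\textbf{Step 1: The surface.}
Let $A=1+2/K+\norm\vartheta_{L^\infty(\Ga)}\le Cy$ and $s_\pm=f_\Ga^{-1}(\pm A)$. As a
function of the value $s$ of $\psi$, the zero-order part of the surface integrand has the
derivative $f_\Ga(s)+s+\frac\alpha K(\alpha s-\phi)-\vartheta$. Since $|\phi|\le1$, this is
nonnegative for $s\ge s_+$ and nonpositive for $s\le s_-$. So truncating $\psi$ to
$[s_-,s_+]$ does not increase the functional. By uniqueness, $|f_\Ga(\psi)|\le A$. All
small variations of $\psi$ in $H^1(\Ga)$ are therefore admissible, and
\begin{equation}\label{A:psi}
-\partial_\tau^2\psi+\psi+f_\Ga(\psi)=\vartheta-\tfrac\alpha K(\alpha\psi-\phi).
\end{equation}
Together with \eqref{growth}, this gives
\begin{equation}\label{A:bd}
\norm\psi_{W^{2,\infty}(\Ga)}+\norm{f_\Ga(\psi)}_{L^\infty(\Ga)}
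+\norm{f_\Om(\alpha\psi)}_{L^\infty(\Ga)}\le Cy .
\end{equation}

\smallskip\noindent\textbf{Step 2: The bulk.}
For $0<\delta<e^{-2}$, let $f_\delta$ equal $f_\Om$ on $[-1+\delta,1-\delta]$, extended
continuously by constants. Convex minimization gives a weak solution $u\in H^1(\Om)$ of
\begin{equation}\label{A:u}
-\Delta u+u+f_\delta(u)=\lambda\ \text{ in }\Om,\qquad
K\deln u=\alpha\psi-u\ \text{ on }\Ga .
\end{equation}
For $p\ge2$, we test with $|f_\delta(u)|^{p-2}f_\delta(u)$, which is a nondecreasing
Lipschitz function of $u$ with the sign of $u$. The product $(\alpha\psi-u)f_\delta(u)$ is
positive only where $u$ lies between $0$ and $\alpha\psi$. Hence, by \eqref{A:bd},
\begin{equation}\label{A:sign}
(\alpha\psi-u)|f_\delta(u)|^{p-2}f_\delta(u)\le|f_\Om(\alpha\psi)|^{p-1}\le(Cy)^{p-1}
\quad\text{on }\Ga .
\end{equation}
Therefore $\norm{f_\delta(u)}_{L^p}^p\le\norm\lambda_{L^p}\norm{f_\delta(u)}_{L^p}^{p-1}
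+C(Cy)^{p-1}$. Testing with $u$ gives $\norm u_{H^1(\Om)}\le Cy$. By Trudinger's inequality
and \ref{T2},
\begin{equation}\label{A:Lp}
\norm{f_\delta(u)}_{L^p(\Om)}\le C\sqrt p\,y,\qquad\norm u_{W^{2,4}(\Om)}\le Cy,
\end{equation}
with $C$ independent of $\delta$ and $p$. In particular, $u$ is Lipschitz with constant
$Cy$.

Suppose that $\pm u(x_0)\ge1-\delta$ at some $x_0\in\overline\Om$. Then
$\pm u\ge1-2\delta$ on the part of $\Om$ within distance $\delta/(Cy)$ of $x_0$, whose area
is at least $\delta^2/(Cy^2)$. So \eqref{A:Lp} with $p=|\ln\delta|$ gives
\[
|f_\Om(\pm(1-2\delta))|\le C\sqrt p\,y\,(Cy/\delta)^{2/p}\le Cy^2|\ln\delta|^{1/2}.
\]
By \eqref{growth}, this fails for a sufficiently small $\delta$ that depends only on $y$.
Fix such a $\delta$. Then $|u|<1-\delta$ and $f_\delta(u)=f_\Om(u)$. Thus $u$ is a
critical point of the convex functional that $\phi$ minimizes, and so $u=\phi$. This
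proves \eqref{EL}, the first bound in \eqref{Sing:1}, and the separation in
\eqref{Sing:2}. It follows that $\norm{f(\Phi)}_1\le C(y)$. Then \eqref{A:psi},
\eqref{A:u} and \ref{T2} give $\norm\Phi_3\le C(y)$.

\smallskip\noindent\textbf{Step 3: The $\cH^2$ bound.}
Multiply \eqref{A:u} by $-\Delta\phi$ and integrate by parts. We have $f_\Om'\ge0$ and
$|\deln\phi|\le2/K$, and $f_\Om(\phi)\deln\phi\le Cy$ by \eqref{A:sign} with $p=2$. Hence
\[
\norm{\Delta\phi}_{L^2(\Om)}^2\le\int_\Om\nabla\lambda\cdot\nabla\phi
+\int_\Ga(f_\Om(\phi)+\phi-\lambda)\deln\phi\le Cy(1+\norm\Phi_1).
\]
In the same way, \eqref{A:psi} gives
$\norm{\partial_\tau^2\psi}_{L^2(\Ga)}^2\le\int_\Ga\partial_\tau\vartheta\,\partial_\tau\psi
+C\norm{\partial_\tau^2\psi}_{L^2(\Ga)}$. With \ref{T2}, we obtain the second bound in
\eqref{Sing:1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Mob}]
Test functions supported in $\Om$ give the first equation in \eqref{Mob:1}, so $j$ is
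defined in $H^{-1/2}(\Ga)$. The test pairs $(\beta\tilde\xi,\xi)$ give the second equation
in the sense of distributions. The third follows from the test pairs $(\zeta,0)$ if $L>0$,
and from $M\in\HL$ if $L=0$. Since $m(\Phi)\in\cW^{2,4}$ is Lipschitz, we may rewrite these
equations as
\begin{gather}
-\Delta\mu=\frac{H_\Om+\nabla m_\Om(\phi)\cdot\nabla\mu}{m_\Om(\phi)},\qquad
-\partial_\tau^2\theta
=\frac{H_\Ga+\partial_\tau m_\Ga(\psi)\,\partial_\tau\theta-\beta j}{m_\Ga(\psi)},
\label{A:M}\\
\mu|_\Ga=\beta\theta\quad\text{if }L=0,\qquad\quad
\deln\mu=\chi(L)\frac{\beta\theta-\mu}{m_\Om(\phi)}\quad\text{if }L>0 .\label{A:Mbc}
\end{gather}
From $j\in H^{-1/2}(\Ga)$ we obtain successively $\theta\in H^{3/2}(\Ga)$,
$\mu\in H^2(\Om)$ by \ref{T2}, $j\in H^{1/2}(\Ga)$ and $\theta\in H^2(\Ga)$.

Let $A=1+\norm\Phi_{\cW^{1,4}}$. By \ref{T1}, the right-hand sides in \eqref{A:M} have
$\cL^2$ norm at most $C(\norm H+A\norm M_1^{1/2}\norm M_2^{1/2})$. The Dirichlet datum in
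\eqref{A:Mbc} has $H^{3/2}(\Ga)$ norm at most $C\norm M_1^{1/2}\norm M_2^{1/2}$. The Neumann
datum is the trace of $\chi(L)(\beta\tilde\theta-\mu)/m_\Om(\phi)$, whose $H^1(\Om)$ norm is
at most $CA\norm M_1$. Now \ref{T2} and Young's inequality give \eqref{Mob:2}.

If $H\in\cH^1$, we repeat the bootstrap one order higher. We have
$\nabla m(\Phi)\cdot\nabla M\in\cH^1$ and $j\in H^{1/2}(\Ga)$, so $\theta\in H^{5/2}(\Ga)$.
The Neumann datum lies in the algebra $H^{3/2}(\Ga)$. Hence $\mu\in H^3(\Om)$,
$j\in H^{3/2}(\Ga)$ and $\theta\in H^3(\Ga)$. Each step comes with a linear estimate whose
constant depends on $\Phi$ only through $\norm\Phi_{\cW^{2,4}}$.
\end{proof}

\section{The Stokes equation with variable viscosity}\label{App:B}

\begin{proof}[Proof of Lemma~\ref{Lem:Stokes}]
We divide by the viscosity, a standard device (compare \cite{Ab,GMT}). Put
$\nu=\nu_\Om(\phi)\in W^{1,\infty}(\Om)$. Since $L^p(\Om)\subset H^{-1}(\Om)$, \ref{T3}
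provides $\pi$ with $-\Div(2\nu\D\bv)+\nabla\pi=\mathbf g$ and
$\norm\pi_{L^2}\le C(\norm{\mathbf g}_{L^p}+\norm U_1)$. Consequently,
\[
-\Delta\bv+\nabla\frac\pi\nu
=\frac1\nu\Big(\mathbf g+2\D\bv\,\nabla\nu-\frac\pi\nu\nabla\nu\Big)\in L^p(\Om)^2 .
\]
By \eqref{rigid}, the boundary value satisfies $\norm\bw_{C^2(\Ga)}\le C\norm U_1$. The
claim now follows from \ref{T3}.
\end{proof}

\end{document}
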